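# Finite-time blow-up of strong solutions with small energy and vacuum to the compressible Ericksen–Leslie system in 3D bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhong proved that the simplified system of compressible nematic flow, with slip boundary condition, has global strong solutions with large oscillations and vacuum whenever the initial energy is small. We show that this is false for the Ericksen–Leslie system from which the simplified one is derived. For all dissipative material coefficients outside an explicit hypersurface, every $\gamma>1$, and every smooth bounded domain, we construct strong solutions whose density becomes infinite at an interior point in finite time. They start from rest, with a constant director, a uniformly bounded $W^{1,q}$ density for some $q>3$, and arbitrarily small energy. The blow-up rate and the final profile are explicit, while the velocity and the director gradient stay small. The result also applies to compressible Navier–Stokes equations with arbitrarily weak anisotropy of the viscosity.

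## 1 Introduction

A nematic liquid crystal is a fluid of elongated molecules which locally share a mean direction. Distortions of this direction store elastic energy, and the resistance to a flow depends on how the flow is oriented relative to the molecules. The theory of Ericksen [11] and Leslie [19] describes both effects. The simplified model of Lin [21] keeps the first and drops the second. We show that for compressible flows the second effect decides whether small energy prevents singularities.

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain. We consider the system
$$\rho_t+\operatorname{div}(\rho u)=0,\tag{1.1}$$
$$\rho\dot u+\nabla P=\operatorname{div}\Sigma-\Delta d\cdot\nabla d,\qquad \Sigma=\mathbb S(d)\nabla u-\mathbb G(d)^*h,\tag{1.2}$$
$$\dot d-\mathbb G(d)\nabla u=h,\qquad h=\Delta d+|\nabla d|^2d.\tag{1.3}$$
Here $\rho\ge0$ is the density, $u$ the velocity, $d\in S^2$ the director, and $P=a\rho^\gamma$ with $a>0$, $\gamma>1$. We write $\dot f=f_t+u\cdot\nabla f$ and $(\nabla u)_{ij}=\partial_ju_i$. The flow rotates and aligns the director through
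$$\mathbb G(d)F=(I-d\otimes d)(k_1F+k_2F^T)d,\qquad k_1,k_2\in\mathbb R.$$
The viscosity $\mathbb S(d)$ is a self-adjoint linear map on $\mathbb R^{3\times3}$, smooth in $d$, such that for some $\mu_0>0$
$$\mathbb S(d)F:F\ge\mu_0\big|D-\tfrac13(\operatorname{tr}D)I\big|^2,\qquad D=\tfrac12(F+F^T).\tag{1.4}$$
The main example is
$$\begin{aligned}\mathbb S(d)F={}&2\mu D+\lambda(\operatorname{tr}D)I+\beta_1(d\cdot Dd)\,d\otimes d+\beta_2(Dd\otimes d+d\otimes Dd)\\&+\beta_3\big((\operatorname{tr}D)\,d\otimes d+(d\cdot Dd)I\big).\end{aligned}\tag{1.5}$$
With (1.5) and $k_1-k_2=1$, this is the compressible Ericksen–Leslie system with one elastic constant and Parodi's relation, written in the form of [12]. The number $k_1+k_2$ is the flow-alignment parameter. The simplified system is the case $\beta_1=\beta_2=\beta_3=k_1=k_2=0$.

We impose the initial and boundary conditions
$$(\rho,\rho u,d)|_{t=0}=(\rho_0,\rho_0u_0,d_0),\tag{1.6}$$
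$$u\cdot n=0,\qquad(\Sigma n+\Gamma u)\times n=0,\qquad\partial_nd=0\quad\text{on }\partial\Omega,\tag{1.7}$$
where $n$ is the outer normal and $\Gamma$ is any smooth symmetric matrix field. For the simplified system and $\Gamma=2\mu\nabla n$, the second condition in (1.7) is $\operatorname{curl}u\times n=0$.

Much is known about the simplified system. Lin–Lai–Wang [22] obtained global weak solutions when $d_0$ takes values in a hemisphere. Huang–Wang–Wen [15, 16] constructed local strong solutions with vacuum and gave blow-up criteria. Global solutions of small energy, with large oscillations and vacuum, were found by Li–Xu–Zhang [20] in $\mathbb R^3$ and by Liu–Zhong [23] in bounded domains. Xiao [26] proved exponential decay. The small-energy theorems extend work of Hoff [13], Huang–Li–Xin [17] and Cai–Li [5] on the Navier–Stokes equations. They bound the density by means of the effective viscous flux $(2\mu+\lambda)\operatorname{div}u-P$, which is smoother than either of its terms.

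For anisotropic viscosity, the relation between $\operatorname{div}u$ and $P$ is in general nonlocal. Bresch–Jabin [3] and Bresch–Burtea [2] constructed weak solutions for weak anisotropy by methods that avoid pointwise density bounds. The singularities known for related systems have other causes. They include Xin's breakdown for compactly supported densities [27], the implosions of [4, 24], in which the velocity is unbounded and $\gamma$ is restricted, and the director singularities of [14].

These results leave open whether the small-energy theory holds for the Ericksen–Leslie system itself, and whether the loss of the effective flux is only a technical obstacle. We answer both questions negatively.

We first fix some notation. As in [23], $\bar\rho$ is the mean of $\rho_0$ and
$$E_0=\int\Big(\frac12\rho_0|u_0|^2+\frac12|\nabla d_0|^2+\rho_0\int_{\bar\rho}^{\rho_0}\frac{P(s)-P(\bar\rho)}{s^2}\,ds\Big)dx.$$
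We abbreviate $L^r(0,T;X)$ to $L^rX$. A *strong solution* on $[0,T]$ is a solution such that, for some $q>3$,
$$\begin{gathered}\rho\in C([0,T];W^{1,q}),\quad u\in L^\infty H^1\cap L^2H^2,\quad\sqrt\rho\,u_t\in L^2L^2,\\ u_t\in L^2_{\rm loc}((0,T];H^1),\quad d\in L^\infty H^2\cap L^2H^3,\quad d_t\in L^2H^1.\end{gathered}$$

Eliminating $h$ by (1.3) gives
$$\Sigma=\mathbb A(d)\nabla u-\mathbb G(d)^*\dot d,\qquad\mathbb A=\mathbb S+\mathbb G^*\mathbb G.$$
For $e\in S^2$ and $\xi\ne0$, define the positive definite matrix $A_e(\xi)$ and the symbol $m_e$ by
$$A_e(\xi)v=\big(\mathbb A(e)(v\otimes\xi)\big)\xi,\qquad m_e(\xi)=\big(A_e(\xi)^{-1}\xi\big)\otimes\xi.$$
If $B:m_e$ equals a constant $b$, then $B:\nabla u-bP$ plays the role of an effective flux. Our hypothesis is:

**(H)** There is no matrix $B$ with $\operatorname{tr}B\neq0$ for which $B:m_{e_3}(\xi)$ is independent of $\xi$.

For (1.5), Lemma 2.3 shows that (H) holds exactly when $\mathfrak D\ne0$, where
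$$\mathfrak D=\Big(\mu-\frac{\beta_2}2-\beta_3-k_1k_2\Big)\Big(\mu+\beta_1+\frac{3\beta_2}2+\beta_3-k_1k_2\Big)-\Big(\mu+\frac{\beta_2}2+k_1^2\Big)\Big(\mu+\frac{\beta_2}2+k_2^2\Big).$$

**Theorem 1.1.** *Assume (1.4) and (H). Let $x_0\in\Omega$ and $0<\bar\rho<\hat\rho$. For every sufficiently small $T>0$ there are $\alpha\in(0,1)$ and $q\in(3,4)$ with the following property. For every $\varepsilon>0$ there is $\rho_0\in W^{1,q}(\Omega)$, with mean $\bar\rho$ and exactly one zero, such that the data $(\rho_0,u_0,d_0)=(\rho_0,0,e_3)$ satisfy*
$$0\le\rho_0<\hat\rho,\qquad E_0+\|\rho_0-\bar\rho\|_{H^1}+\|\rho_0^{-1/2}\nabla P(\rho_0)\|_{L^2}<\varepsilon.\tag{1.8}$$
*The problem (1.1)–(1.3), (1.6), (1.7) has a unique strong solution on $[0,T']$ for each $T'<T$, and*
$$C^{-1}(T-t)^{-1/\gamma}\le\|\rho(t)\|_{L^\infty}\le C(T-t)^{-1/\gamma},\qquad\sup_{\Omega\times[0,T)}\big(|u|+|\nabla d|\big)\le\varepsilon.\tag{1.9}$$
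*As $t\to T$, $\rho(t)$ converges in $L^2$ to a function which near $x_0$ is positive and homogeneous of degree $-\alpha/\gamma$ in $x-x_0$.*

The density bound of the small-energy theory fails for smooth data without vacuum as well.

**Theorem 1.2.** *Assume (1.4) and (H), and let $\bar\rho,\hat\rho,T$ be as above. For all $\varepsilon,\Lambda>0$ there is $\rho_0\in C^\infty(\overline\Omega)$, constant near $\partial\Omega$, with mean $\bar\rho$ and $0<\rho_0<\hat\rho$, such that the data $(\rho_0,0,e_3)$ have $E_0<\varepsilon$ and admit no strong solution on $[0,T]$ with $\rho\le\Lambda$.*

**Remark 1.1.** If all $\beta_i$ vanish, then $\mathfrak D=-\mu(k_1+k_2)^2$. Thus, even with the Lamé viscosity used in [23], any nonzero flow alignment produces blow-up. Our data satisfy the hypotheses of [23, Theorem 1.1] with $\nabla u_0=0$ and $\Delta d_0=0$. By (1.8) they also satisfy the compatibility condition of [15].

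**Remark 1.2.** If $k_1=k_2=0$, then $d\equiv e_3$, and both theorems concern the compressible Navier–Stokes equations with the constant viscosity tensor $\mathbb S(e_3)$. For the operator
$$\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u+\beta_1\,\partial_3^2u_3\,e_3$$
we have $\mathfrak D=\mu\beta_1$. So the theorem of [5], which is the case $\beta_1=0$, fails for every $\beta_1>0$.

**Remark 1.3.** The exponent $q$ is close to $3$, and we do not claim blow-up from $C^\infty$ data. We also make no claim when (H) fails. That case includes the purely corotational model and the operator $\mu\Delta+\mu'\partial_3^2+\lambda'\nabla\operatorname{div}$.

Let us describe the proof. At very small scales the momentum equation reduces to $\operatorname{div}(\mathbb A\nabla u)=\nabla P$. Under (H), a suitable angular distribution $p$ of pressure in a spherical shell compresses the center of the shell equally in all directions. The contributions of many shells add up. For small $\alpha$ this leads to the approximate solution
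$$P_*=\frac{\alpha|y|^\alpha\,p(y/|y|)}{(T-t+|y|^\alpha)^2},\qquad u_*=-\frac2{3\gamma}\,\frac y{T-t+|y|^\alpha}.\tag{1.10}$$
The use of a small Hölder exponent and this radial profile come from Elgindi's work on the Euler equations [9]. The expansion of the singular integral is of the type used by Kiselev–Šverák [18].

We prescribe the singular density at time $T$ and solve the continuity equation backward; see [7] for a backward construction for the Euler equations. The parabolic equations for $(u,d)$ must be solved forward, and a fixed point reconciles the two directions. Two facts make this work. The singular density has small $H^1$ norm of $\rho-\bar\rho$ up to time $T$, so the parabolic estimates do not degenerate. Also, the error in (1.10) obeys a Volterra inequality in time and scale, which closes with a bounded weight.

Section 2 collects elliptic and parabolic tools. Section 3 establishes the a priori estimates, and Section 4 proves the theorems.

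## 2 Preliminaries

Let $\mathcal V=\{v\in H^1(\Omega;\mathbb R^3):v\cdot n=0\text{ on }\partial\Omega\}$. We use the weak problem
$$\int(\mathbb A'\nabla v+H):\nabla\varphi\,dx+\int_{\partial\Omega}\Gamma v\cdot\varphi\,dS=\int f\cdot\varphi\,dx\qquad\text{for all }\varphi\in\mathcal V.\tag{2.1}$$
Put $M(d)=(\partial_id\cdot\partial_jd)_{ij}-\frac12|\nabla d|^2I$. Then $\operatorname{div}M(d)=\Delta d\cdot\nabla d$, and $M(d)n$ is parallel to $n$ when $\partial_nd=0$. Hence (1.2), with its boundary condition, is (2.1) for
$$v=u,\qquad\mathbb A'=\mathbb A(d),\qquad H=-\mathbb G(d)^*\dot d-M(d),\qquad f=-\rho\dot u-\nabla P.\tag{2.2}$$

**Lemma 2.1.** *There are $\eta_0,c_0,C>0$ with the following properties.*

*(i) If $\rho\ge0$, $\|\rho-\bar\rho\|_{L^2}\le\eta_0$, $|d|=1$ and $v\in\mathcal V$, then*
$$\int\mathbb S(d)\nabla v:\nabla v+\int_{\partial\Omega}\Gamma v\cdot v\ge c_0\|v\|_{H^1}^2-C\int\rho|v|^2.$$

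*(ii) If $\|\mathbb A'-\mathbb A(e_3)\|_{W^{1,\infty}}\le\eta_0$, $\frac{12}7\le s\le4$, and $v\in\mathcal V$ solves (2.1), then*
$$\|v\|_{W^{2,s}}\le C\big(\|f\|_{L^s}+\|H\|_{W^{1,s}}+\|v\|_{H^1}\big).$$

*Proof.* The trace-free Korn inequality [8] bounds $\|v\|_{H^1}$ by the $L^2$ norms of $v$ and of the trace-free symmetric part of $\nabla v$. With (1.4) and the trace inequality, it gives (i) with $\|v\|_{L^2}^2$ in place of $\int\rho|v|^2$. Then use
$$\bar\rho\|v\|_{L^2}^2\le\int\rho|v|^2+\|\rho-\bar\rho\|_{L^2}\|v\|_{L^4}^2.$$

For $\mathbb A'=\mathbb A(e_3)$, the form in (2.1) becomes coercive after adding a multiple of the $L^2$ product. The shifted problem is therefore elliptic, satisfies the complementing condition, and is uniquely solvable. The estimate in (ii) is then the $W^{2,s}$ estimate of Agmon–Douglis–Nirenberg [1]. A Neumann series treats nearby $\mathbb A'$. ∎

For compactly supported $f\in L^4(\mathbb R^3)$, let $v=\mathcal T_ef$ be the decaying solution of $\operatorname{div}(\mathbb A(e)\nabla v)=\nabla f$. Then $\widehat{\nabla v}=m_e\hat f$. By the theory of homogeneous multipliers [25, Chapters II–III],
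$$\nabla v=\langle m_e\rangle f+\operatorname{p.v.}K_e*f,$$
where $\langle m_e\rangle$ is the spherical mean of $m_e$. The kernel $K_e$ is even, homogeneous of degree $-3$, smooth in $(e,y)$ for $y\neq0$, and has mean zero on $S^2$. The map $f\mapsto\nabla v$ is bounded on $L^s$ for $1<s<\infty$.

From now on we set
$$c=\frac2{3\gamma}<\frac23.$$

**Lemma 2.2.** *Under (H), there is a strictly positive $p\in C^\infty(S^2)$ with $\int_{S^2}K_{e_3}\,p\,dS=-cI$.*

*Proof.* The matrices $\int K_{e_3}p\,dS$, with $p\in C^\infty(S^2)$, form a linear space. A matrix $B$ is orthogonal to this space exactly when $B:K_{e_3}\equiv0$, that is, when $B:m_{e_3}$ is constant. By (H), every such $B$ is orthogonal to $I$. Hence $-cI$ lies in the space. Adding a large constant to $p$ does not change the integral. ∎

We fix such a $p$.

**Lemma 2.3.** *For the tensor (1.5), (H) is equivalent to $\mathfrak D\ne0$.*

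*Proof.* Write $m=m_{e_3}$, $A=A_{e_3}$, and
$$\begin{gathered}\nu_1=2\mu+\lambda,\qquad\nu_3=\nu_1+\beta_1+2\beta_2+2\beta_3,\\ \nu=\mu+\lambda+\tfrac12\beta_2+\beta_3+k_1k_2,\qquad\mu_i=\mu+\tfrac12\beta_2+k_i^2.\end{gathered}$$
Thus $\mathfrak D=(\nu_1-\nu)(\nu_3-\nu)-\mu_1\mu_2$. For $\xi_2=0$ the second coordinate decouples, and
$$A_{11}=\nu_1\xi_1^2+\mu_1\xi_3^2,\qquad A_{33}=\mu_2\xi_1^2+\nu_3\xi_3^2,\qquad A_{13}=\nu\xi_1\xi_3.$$
Inverting this block gives
$$\nu_1(m_{11}+m_{22})+\nu_3m_{33}=1+\frac{\mathfrak D\,\xi_1^2\xi_3^2}{A_{11}A_{33}-A_{13}^2}.\tag{2.3}$$
We have $m(O\xi)=Om(\xi)O^T$ for every orthogonal $O$ fixing $e_3$. So if $\mathfrak D=0$, the matrix $B=\operatorname{diag}(\nu_1,\nu_1,\nu_3)$ violates (H).

Conversely, let $B:m\equiv b$ with $\operatorname{tr}B\ne0$. After averaging over these $O$, we may assume $B=\operatorname{diag}(b_1,b_1,b_3)$. Taking $\xi=e_1$ and $\xi=e_3$ gives $b_1=b\nu_1$ and $b_3=b\nu_3$. Then $b\ne0$, and (2.3) forces $\mathfrak D=0$. ∎

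Next, put
$$\mathcal A_r=\{r/2<|y|\le r\},\qquad\mathcal N_r(f)=\big\||y|f\big\|_{L^4(\mathcal A_r,\,|y|^{-3}dy)}.$$
Hölder's inequality gives
$$\|f\|_{L^s(\mathcal A_r)}\le Cr^{3/s-1}\mathcal N_r(f),\qquad1\le s\le4.\tag{2.4}$$

**Lemma 2.4.** *Let $\Phi>0$ be nonincreasing, with $r\Phi(r)$ nondecreasing. Let $f\in L^4$ be supported in $\overline B_1$, and suppose $\|f\|_{L^\infty(\mathcal A_r)}+\mathcal N_r(\nabla f)\le\Phi(r)$ for all $r>0$. Then $v=\mathcal T_ef$ satisfies, for $|y|=r$,*
$$\Big|\nabla v(y)-\int_{|y'|>r}K_e(y')f(y')\,dy'\Big|+\mathcal N_r(\nabla^2v)\le C\Phi(r).$$

*Proof.* Use smooth cutoffs at scale $r$ to write $f=f_1+f_2+f_3$, with supports in $\{|y'|\le r/4\}$, $\{r/8\le|y'|\le4r\}$ and $\{|y'|\ge2r\}$.

On $\mathcal A_r$, the contribution of $f_1$ to $|\nabla v|+r|\nabla^2v|$ is at most $Cr^{-3}\|f_1\|_{L^1}\le C\Phi(r)$. For $f_2$, rescale to $r=1$, and use the boundedness of the multiplier on $W^{1,4}$ and the embedding $W^{1,4}\subset L^\infty$. For $f_3$, use $|f_3|\le\Phi(r)$ and
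$$|K_e(y-y')-K_e(y')|+r|\nabla K_e(y-y')|\le Cr|y'|^{-4}.$$
Finally, $\int_{r<|y'|<4r}|K_ef|\le C\Phi(r)$. ∎

The last lemma solves (1.2)–(1.3) for a prescribed density. This density need not be bounded or satisfy (1.1). Write $d=(\theta,\sqrt{1-|\theta|^2})$ with $\theta\in\mathbb R^2$. Let $X$ be the space of pairs $(u,\theta)$ with $u(t)\in\mathcal V$, $\partial_n\theta=0$, $u(0)=0$, $\theta(0)=\theta_t(0)=0$, and finite norm
$$\|(u,\theta)\|_X=\|u\|_{L^\infty W^{2,12/7}}+\|u_t\|_{L^2H^1}+\|\theta\|_{L^\infty W^{2,4}}+\|\theta_t\|_{L^\infty H^1\cap L^2H^2}+\|\theta_{tt}\|_{L^2L^2}.$$
Note that $W^{2,12/7}\subset W^{1,4}\subset L^\infty$.

**Lemma 2.5.** *There are $\eta_1,C_*>0$, independent of $T\le1$, such that the following holds. Let $\rho(t)>0$ a.e. for each $t\in[0,T]$, and set*
$$\eta=\|\nabla P\|_{L^\infty L^2}+\|P_t\|_{L^2L^2}+\|(\rho^{-1/2}\nabla P)(0)\|_{L^2}.$$
*Suppose $\eta+\|\rho-\bar\rho\|_{L^\infty H^1}+\|\rho_t\|_{L^\infty L^2}\le\eta_1$. Then (1.2), (1.3), (1.7) has exactly one solution in the closed ball of radius $C_*\eta_1$ in $X$, and*
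$$\|(u,\theta)\|_X+\|\sqrt\rho\,u_t\|_{L^\infty L^2}\le C_*\eta.$$

*Proof.* 1. Both sides of (1.3) are orthogonal to $d$, so it suffices to solve its first two components. Regard $G=\mathbb G(e_3)$ as a map into $\mathbb R^2$. The problem becomes
$$\begin{aligned}\rho u_t-\operatorname{div}\big(\mathbb A(e_3)\nabla u-G^*\theta_t+H_0\big)&=f_0-\nabla P,\\ \theta_t-\Delta\theta-G\nabla u&=g_0,\end{aligned}\tag{2.5}$$
with the natural boundary condition of (2.1) and $\partial_n\theta=0$. Here $f_0=-\rho u\cdot\nabla u$. The terms $g_0$ and $H_0$ are finite sums of products $b(\theta)Z_1Z_2$, where $b$ is smooth near $0$ and
$$Z_1\in\{\theta,\nabla\theta\},\qquad Z_2\in\{u,\nabla u,\theta_t,\nabla\theta\}.$$

2. First treat $f_0,g_0,H_0$ as given functions vanishing at $t=0$, and put
$$\mathcal F=\|f_0\|_{L^\infty L^2}+\|\partial_tf_0\|_{L^2L^{6/5}}+\|(g_0,H_0)\|_{L^\infty W^{1,12/7}}+\|\partial_t(g_0,H_0)\|_{L^2L^2}.$$
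Use Galerkin approximations in $\mathcal V\times H^1$. The mass matrix is positive definite and Lipschitz in time. At $t=0$ the discrete equations give $\theta_t=0$ and $\|\sqrt\rho\,u_t\|_{L^2}\le\eta$.

As in [6], differentiate the equations in time. Testing with $(u_t,\theta_{tt})$ gives
$$\begin{aligned}&\frac12\frac d{dt}\int\big(\rho|u_t|^2+|\nabla\theta_t|^2\big)+\int\big(\mathbb S(e_3)\nabla u_t:\nabla u_t+|\theta_{tt}-G\nabla u_t|^2\big)+\int_{\partial\Omega}\Gamma u_t\cdot u_t\\&\qquad=\int\Big(-\frac12\rho_t|u_t|^2+P_t\operatorname{div}u_t+\partial_tf_0\cdot u_t-\partial_tH_0:\nabla u_t+\partial_tg_0\cdot\theta_{tt}\Big).\end{aligned}$$
The first term on the right is at most $C\eta_1\|u_t\|_{H^1}^2$. Lemma 2.1(i), Gronwall's inequality and integration in time yield
$$\|\sqrt\rho\,u_t\|_{L^\infty L^2}+\|u_t\|_{L^2H^1}+\|(u,\theta,\theta_t)\|_{L^\infty H^1}+\|\theta_{tt}\|_{L^2L^2}\le C(\eta+\mathcal F).$$
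We obtain a solution in the limit. It is unique by the same identity without time differentiation.

Since $\|\rho u_t\|_{L^{12/7}}\le\|\rho\|_{L^6}^{1/2}\|\sqrt\rho\,u_t\|_{L^2}$, Lemma 2.1(ii) bounds $u$ in $L^\infty W^{2,12/7}$. The second equation then bounds $\Delta\theta$ in $L^\infty L^4$ and $\Delta\theta_t$ in $L^2L^2$. By regularity for the Neumann problem,
$$\|(u,\theta)\|_X\le C(\eta+\mathcal F).$$

3. The $X$ norm controls $Z_1$ in $L^\infty W^{1,4}$ and $\partial_tZ_1$ in $L^2L^4$. It controls $Z_2$ in $L^\infty W^{1,12/7}\subset L^\infty L^4$ and $\partial_tZ_2$ in $L^2L^2$. Also, $\rho$ is bounded in $L^\infty L^6$ and $\rho_t$ in $L^\infty L^2$. Hölder's inequality therefore gives $\mathcal F\le C\|(u,\theta)\|_X^2$ on a small ball, together with the corresponding bound for differences. The contraction principle completes the proof. ∎

## 3 A priori estimates

We take $x_0=0$. Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. The construction uses parameters
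$$\delta,\quad N,\quad R,\quad\kappa,\quad T,\quad\alpha,\quad\ell,$$
chosen in this order. The numbers $N,R\ge1$ are large and the others are small. We always assume
$$3\delta\le c,\qquad\kappa\le\tfrac12,\qquad R\sqrt T\le1,\qquad\alpha\le\min\{\tfrac18,\ N^{-1},\ \delta e^{-N}\}.\tag{3.1}$$
In this section $C$ is independent of all seven parameters. Matrices carry the operator norm, and $\hat y=y/|y|$.

For $r=|y|>0$, define
$$\tau=T-t,\qquad\Theta(t,r)=\frac1{\tau+r^\alpha},\qquad L(t,r)=\log(1+\tau r^{-\alpha}),\qquad\omega(L)=\exp(-Ne^{-L/4}).$$
Then
$$\partial_tL=-\Theta,\quad r\partial_rL=-\alpha\tau\Theta,\quad\tau\Theta=1-e^{-L},\quad\omega'=\tfrac N4e^{-L/4}\omega,\quad e^{-N}\le\omega\le1.\tag{3.2}$$
For $0<s\le1$ we also have
$$\Theta(t,r)\le\Theta(t,sr)\le s^{-\alpha}\Theta(t,r),\qquad\omega(L(t,sr))\le s^{-1/4}\omega(L(t,r)).\tag{3.3}$$
The pressure in (1.10) is $P_*=\alpha p\,\Theta e^{-L}=\alpha p\,r^{-\alpha}e^{-2L}$.

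We define the final density by
$$\sqrt{\rho_T(\ell y)}=\chi(y/8)\Big(\frac{\alpha\,p(\hat y)}{a|y|^\alpha}\Big)^{1/(2\gamma)}+\big(1-\chi(y/8)\big)\sqrt{\rho_\infty}.\tag{3.4}$$
The constant $\rho_\infty=\bar\rho+O(\ell^3)$ is chosen so that $\rho_T$ has mean $\bar\rho$.

Put $\|W\|_\ell=\ell^{1/4}\|W\|_{W^{2,4}}+\ell^{-1/2}\|W\|_{H^2}$. Let $\mathcal C$ be the set of pairs
$$(V,W)\in L^2H^2(\mathbb R^3)\times L^2H^2(\Omega)$$
with the following properties. For a.e. $t$, we have $\operatorname{supp}V(t)\subset\overline B_1$, $V(t,0)=0$, $W(t)\in\mathcal V$, and
$$|\nabla V+c\Theta I|\le\delta\omega(L)\Theta+1,\qquad\mathcal N_r(\nabla^2V)\le\Theta(t,r)\quad\text{for all }r>0.\tag{3.5}$$
Moreover,
$$\int_0^T\|W\|_\ell^2\,dt\le R^2,\qquad\|W\|_{L^\infty W^{1,4}}\le R\ell^{1/2}.\tag{3.6}$$

The set $\mathcal C$ is closed and convex. It is bounded by (2.4) and $\Theta\le r^{-\alpha}$. For small $\alpha$ it contains the pair
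$$V=-c\chi\,\big(\Theta-\Theta(t,1)\big)y,\qquad W=0,$$
because $r|\partial_r\Theta|+r^2|\partial_r^2\Theta|\le C\alpha\Theta$.

The Gagliardo–Nirenberg inequality gives
$$\|\nabla W\|_{L^\infty}\le C\|W\|_{H^2}^{1/3}\|W\|_{W^{2,4}}^{2/3}\le C\|W\|_\ell.$$
We take $T$ so small that, throughout $\mathcal C$,
$$\psi(t):=1+\|\nabla W\|_{L^\infty}+\|W\|_\ell\qquad\text{satisfies}\qquad\int_0^T\psi\,dt\le CR\sqrt T\le\kappa.\tag{3.7}$$

Given $(V,W)\in\mathcal C$, we define a new pair in three steps.

(a) Solve $z'=W(t,z)$ with $z(T)=0$, and set
$$y=\frac{x-z(t)}\ell,\qquad U(t,x)=\ell V(t,y)+W(t,x).$$
Since $|z|\le CR\ell^{1/2}$, the ball $\{|y|\le8\}$ lies in $\Omega$ for small $\ell$. Solve $\rho_t+\operatorname{div}(\rho U)=0$ backward from $\rho(T)=\rho_T$.

(b) For this density, obtain $(u,d)$ from Lemma 2.5.

(c) Regard $P$ as a function of $y$. Put $e(t)=d(t,z(t))$ and $v=\mathcal T_{e(t)}(\chi P)$, and define
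$$V^\sharp=\chi\,\big(v-v(t,0)\big),\qquad W^\sharp(t,x)=u(t,x)-\ell V^\sharp(t,y).$$

**Proposition 3.1.** *The parameters can be chosen so that $(V,W)\mapsto(V^\sharp,W^\sharp)$ is well defined and maps $\mathcal C$ into itself. Each of $\kappa,T,\alpha,\ell$ may be any number that is sufficiently small in terms of the preceding parameters.*

The proof follows Lemmas 3.1–3.6.

### 3.1 Lower-order estimates

In the variable $y$, particles move with the velocity
$$Z(t,y)=V(t,y)+\ell^{-1}\big(W(t,z+\ell y)-W(t,z)\big).$$
For a.e. $t$, this field is $C^1$ away from $0$ and vanishes at $0$. Integrate (3.5) along rays, using (3.3) and $\alpha\le\delta\omega$. For $0<|y|\le8$ this gives
$$\max\Big\{|\nabla Z+c\Theta I|,\ \frac{|Z+c\Theta y|}{|y|}\Big\}\le3\delta\omega(L)\Theta+\psi.\tag{3.8}$$

On $\{1\le|y|\le8\}$ we have $|Z|\le\psi|y|$. So a particle in $\{|y|\ge2\}$ at time $t$ stays in $\{|y|>1\}$ until time $T$, and moves with $W$ alone. For the other particles we measure errors by
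$$J(t,r)=\delta\omega(L)L+\kappa.$$

**Lemma 3.1.** *Let $t<T$ and $0<|y|\le2$. The trajectory $Y(s)$ of $Z$ with $Y(t)=y$ exists on $[t,T]$ and satisfies $0<|Y|\le2|y|$. Put*
$$Q(s)=\int_t^s\Theta(s',|Y(s')|)\,ds',$$
*and evaluate $L$ and $J$ at $(t,|y|)$. Then $|Q(T)-L|\le CJ$, and on $[t,T]$*
$$\Big|\log\frac{|Y|}{|y|}+cQ\Big|+|\hat Y-\hat y|+\big|\log\det\nabla_yY+3cQ\big|\le CJ,\qquad|\nabla_yY|\le e^{-cQ+CJ}.\tag{3.9}$$

*Proof.* By (3.8) and $3\delta\le c$, we have $(\log|Y|)'\le\psi$. Hence $|Y|\le2|y|$.

Let $l(s)=L(s,|Y(s)|)$. From (3.2) and (3.8),
$$|l'+Q'|\le\alpha\,|(\log|Y|)'|\le\alpha(2Q'+\psi).\tag{3.10}$$
It follows that
$$l(s)+(1-2\alpha)Q(s)\le L+\alpha\kappa.$$
Thus $Q\le2(L+\kappa)$, and $\omega(l(s))\le2\omega(L)$ because $N\alpha\le1$.

By (3.8), $|Y|$ is now bounded below. So the trajectory reaches time $T$, and $l(T)=0$. Integrating (3.10) gives $|Q(T)-L|\le C\alpha(L+\kappa)\le CJ$. Moreover,
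$$\int_t^T\big(3\delta\omega(l)Q'+\psi\big)\,ds\le CJ.$$
Integrating the equations for $\log|Y|$, $\hat Y$, $\log\det\nabla Y$ and $e^{cQ}\nabla Y$, and using (3.8), we obtain (3.9). ∎

The density in step (a) is therefore defined along characteristics. It is positive for $y\ne0$, and for $0<|y|\le2$ it is given by
$$\rho(t,x)=\rho_T(\ell Y(T))\det\nabla_yY(T).$$

**Lemma 3.2.** *If $\delta$ is small, then for $0<|y|\le2$*
$$\Big|\log\frac P{P_*}\Big|\le CJ,\qquad P\le C\alpha\Theta e^{-L/2},\qquad|P-P_*|\le C\alpha\Theta e^{-L/2}J.\tag{3.11}$$
*If $\alpha$ is small, then $\rho\le e^{3\kappa}\rho_\infty$ for $|y|\ge2$.*

*Proof.* Since $|Y(T)|\le4$, (3.4) gives
$$\log\frac P{P_*}=\log\frac{p(\hat Y(T))}{p(\hat y)}-\alpha\log\frac{|Y(T)|}{|y|}+\gamma\log\det\nabla Y(T)+2L.$$
The first bound follows from Lemma 3.1, since $3c\gamma=2$ and $\alpha L\le J$. For small $\delta$ we have $e^{CJ}\le Ce^{L/2}$, which gives the next two bounds.

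The last assertion follows from (3.7), because $\rho_T(\ell y)\le\rho_\infty$ for $|y|\ge1$. ∎

### 3.2 Higher-order estimates

**Lemma 3.3.** *If $\delta$ is small, then for $0<r\le2$*
$$\mathcal N_r(\nabla_y\log P)\le Ce^{L(t,r)/(4\gamma)}.\tag{3.12}$$

*Proof.* Write $L=L(t,r)$. On $\mathcal A_r$ the function $L(t,|y|)$ differs from $L$ by at most $\alpha$. With all derivatives taken in the rescaled variable,
$$\nabla\log P(t,y)=\nabla Y(T)^T\,\nabla\log P_*(T,Y(T))+\gamma\int_t^T\nabla Y(s)^T\,(\nabla\operatorname{div}Z)(s,Y(s))\,ds.$$
By (3.9),
$$|y||\nabla Y|\le Ce^{C\delta L}|Y|,\qquad|y|^{-3}\le Ce^{C\delta L}|Y|^{-3}\det\nabla Y.$$

The image of $\mathcal A_r$ at time $s$ lies in $\{re^{-C(1+L)}\le|Y|\le2r\}$. This set is covered by $C(1+L)$ dyadic annuli. On each of them, (3.3) bounds $\Theta(s,\cdot)$ by $Ce^{C\alpha L}\Theta(s,r)$. The part of $|y|\nabla^2Z$ coming from $W$ has norm at most $C\ell^{1/4}\|\nabla^2W\|_{L^4}\le C\psi$ in $L^4(B_4,|y|^{-3}dy)$. Finally, $|y||\nabla\log P_*(T,y)|\le C$.

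Minkowski's inequality, a change of variables and (3.5) now give
$$\mathcal N_r(\nabla\log P)\le Ce^{C\delta L}\Big(1+\int_t^T\big((1+L)\Theta(s,r)+\psi\big)\,ds\Big)\le Ce^{C\delta L}(1+L)^2.$$
Here we used $\int_t^T\Theta(s,r)\,ds=L$. This proves (3.12) for small $\delta$. ∎

We now fix $\delta$ so that Lemmas 3.2 and 3.3 hold.

**Lemma 3.4.** *For $\frac12\le\sigma\le\gamma$, the following bounds hold in the variable $x$, uniformly on $[0,T]$:*
$$\begin{gathered}\|\rho^\sigma\|_{L^{12}}\le C,\qquad\|\nabla\rho^\sigma\|_{L^2}\le C\ell^{1/2},\qquad\|\nabla\rho^\sigma\|_{L^4(\{|y|>1/2\})}\le C\ell^{-1/4},\\ \|\partial_t\rho^\sigma\|_{L^2}\le CR\ell^{1/2}.\end{gathered}\tag{3.13}$$
*For $q=3+\alpha/(2\gamma)$ and every $T'<T$, we have $\rho\in L^\infty(0,T';W^{1,q})$. For small $\ell$, step (b) is well defined, and*
$$\|(u,\theta)\|_X+\|\sqrt\rho\,u_t\|_{L^\infty L^2}\le C\ell^{1/2}.\tag{3.14}$$

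*Proof.* 1. For $r\le2$, (3.11) and (3.12) give
$$\|\rho^\sigma\|_{L^\infty(\mathcal A_r)}+\mathcal N_r(\nabla_y\rho^\sigma)\le Cr^{-\alpha}.$$
Summing (2.4) over dyadic annuli proves the first three bounds of (3.13) on $\{|y|\le2\}$.

On $\{|y|\ge2\}$, let $\mathsf X$ be the flow of $W$. It is uniformly bi-Lipschitz by (3.7), and
$$|\nabla\rho^\sigma(t,x)|\le C|\nabla\rho_T^\sigma|(\mathsf X(T))+C\int_t^T|\nabla^2W|(s,\mathsf X(s))\,ds.$$
By (3.4), $|\nabla\rho_T^\sigma|\le C/\ell$ for $\ell\le|x|\le8\ell$, and this gradient vanishes for $|x|\ge8\ell$. Together with (3.7), this proves the same bounds on $\{|y|\ge2\}$.

The point $y=0$ is removable for the Sobolev spaces involved. Since $\|U\|_{W^{1,4}}\le CR\ell^{1/2}$, the last bound in (3.13) follows from
$$\partial_t\rho^\sigma=-U\cdot\nabla\rho^\sigma-\sigma\rho^\sigma\operatorname{div}U.$$

2. For $t\le T'$ and $r\le2$, (3.11) and (3.12) also give
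$$\mathcal N_r(\nabla_y\rho)\le C\big(\Theta e^{-L/4}\big)^{1/\gamma}\le C_{T'}\,r^{\alpha/(4\gamma)},$$
where $C_{T'}$ depends on $T-T'$. Since $1-3/q<\alpha/(4\gamma)$, summing (2.4) proves the $W^{1,q}$ bound.

3. Mass is conserved, so Poincaré's inequality gives $\|\rho-\bar\rho\|_{H^1}\le C\ell^{1/2}$. Use (3.13) with $\sigma=\gamma$ and $\sigma=\gamma-\frac12$, and recall that $R\sqrt T\le1$. The number $\eta$ of Lemma 2.5 is then at most $C\ell^{1/2}$. For small $\ell$ that lemma applies and gives (3.14). ∎

**Lemma 3.5.** *If $N$ is large and $\kappa,\alpha,\ell$ are small, then $V^\sharp$ satisfies (3.5).*

*Proof.* 1. By (3.11) and (3.12), Lemma 2.4 applies to $f=\chi P$ with $\Phi=C\alpha\Theta(t,\cdot)$. For $r\le1$, Lemma 2.2 gives the main term
$$\int_{r<|y|<1}K_{e_3}P_*\,dy=-cI\int_r^1\frac{\alpha s^{\alpha-1}}{(\tau+s^\alpha)^2}\,ds=-c\big(\Theta(t,r)-\Theta(t,1)\big)I.$$
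Inserting $\chi$ changes this integral by at most $C\alpha\Theta$. By (3.14), replacing $e_3$ by $e(t)$ changes it by at most $C\ell^{1/2}\Theta$.

2. To replace $P_*$ by $P$, use (3.11) and take $l=L(t,|y|)$ as the variable of integration. By (3.2),
$$\int_{r<|y|<1}\frac{|P-P_*|}{|y|^3}\,dy\le\frac C\tau\int_0^{L}e^{-l/2}\big(\delta\omega(l)l+\kappa\big)\,dl,\qquad L=L(t,r).$$
For $0\le l\le L$ we have
$$le^{-l/4}\le C(1-e^{-L}),\qquad e^{-l/4}\omega(l)=\frac4N\,\omega'(l).$$
Since $(1-e^{-L})/\tau=\Theta$, the integral is at most $C(\delta\omega(L)/N+\kappa)\Theta$. Therefore, for $0<|y|\le1$,
$$\big|\nabla v+c\big(\Theta-\Theta(t,1)\big)I\big|\le C_1\Big(\frac{\delta\omega(L)}N+\kappa+\alpha+\ell^{1/2}\Big)\Theta.$$
Choose $N\ge2C_1$, and require
$$C_1(\kappa+\alpha+\ell^{1/2})\le\tfrac12\delta e^{-N}.$$
As $c\Theta(t,1)<1$, the first inequality of (3.5) holds for $|y|\le\frac12$.

3. Lemma 2.4 and the bound $P\le C\alpha r^{-\alpha}$ also give
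$$|\nabla v|\le C\alpha r^{-\alpha}(1+|\log r|),\qquad r\le1.$$
Hence $|v-v(t,0)|+|\nabla v|\le C\alpha$ for $\frac12\le|y|\le1$. For $|y|\ge\frac12$ and small $\alpha$, it follows that
$$|\nabla V^\sharp+c\Theta I|\le C\alpha+2^\alpha c\le1.$$
The same bounds and Lemma 2.4 give $\mathcal N_r(\nabla^2V^\sharp)\le C\alpha\Theta\le\Theta$ for all $r$. ∎

**Lemma 3.6.** *If $R$ is large and $\ell$ is small, then $W^\sharp$ satisfies (3.6).*

*Proof.* By Lemma 3.5, $|\nabla_yV^\sharp|\le C|y|^{-\alpha}$. In the variable $x$, therefore,
$$\|\ell V^\sharp\|_{W^{1,4}}\le C\ell^{3/4},\qquad\|\nabla_yV^\sharp\|_{L^6}\le C\ell^{1/2}.$$
With (3.14) this gives $\|W^\sharp\|_{L^\infty W^{1,4}}\le C\ell^{1/2}$.

By (2.2), $W^\sharp$ solves (2.1) with $\mathbb A'=\mathbb A(d)$ and
$$H=-\mathbb G(d)^*\dot d-M(d)+\big(\mathbb A(d)-\mathbb A(e(t))\big)\nabla_yV^\sharp,$$
$$f=-\rho\dot u+f_1,\qquad f_1=\operatorname{div}_x\big(\mathbb A(e(t))\nabla_yV^\sharp\big)-\nabla_xP.$$
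Because $e(t)=d(t,z(t))$, the $x$-gradient of the last term of $H$ is bounded by
$$C\|\nabla d\|_{L^\infty}\big(|\nabla_yV^\sharp|+|y||\nabla_y^2V^\sharp|\big).$$
So (3.14) and Lemma 3.5 give $\|H\|_{L^2W^{1,4}}\le C\ell^{1/2}$.

By the definition of $v$, the function $f_1$ vanishes for $|y|<\frac12$. Thus (3.13) and Lemma 3.5 give
$$\|f_1\|_{L^2}\le C\ell^{1/2},\qquad\|f_1\|_{L^4}\le C\ell^{-1/4}.$$
We also have $\|\rho\dot u\|_{L^2L^2}\le\|\rho\|_{L^\infty L^4}\|\dot u\|_{L^2L^4}\le C\ell^{1/2}$. Lemma 2.1(ii) with $s=2$ now yields $\|W^\sharp\|_{L^2H^2}\le C\ell^{1/2}$.

In particular $\|\nabla u\|_{L^2L^6}\le C\ell^{1/2}$, and hence
$$\|\rho\dot u\|_{L^2L^4}\le\|\rho\|_{L^\infty L^{12}}\|\dot u\|_{L^2L^6}\le C\ell^{1/2}.$$
Lemma 2.1(ii) with $s=4$ yields $\|W^\sharp\|_{L^2W^{2,4}}\le C\ell^{-1/4}$. None of these constants depends on $R$, so (3.6) holds for large $R$. ∎

*Proof of Proposition 3.1.* Choose $\delta$ by Lemmas 3.2 and 3.3, $N$ by Lemma 3.5, and $R$ by Lemma 3.6. Then choose $\kappa$ as required in Lemma 3.5, and $T$ by (3.1) and (3.7). The remaining conditions are upper bounds on $\alpha$ and then on $\ell$. The map is well defined by Lemmas 3.1 and 3.4, and it preserves $\mathcal C$ by Lemmas 3.5 and 3.6. ∎

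## 4 Proofs of Theorems 1.1 and 1.2

*Proof of Theorem 1.1.* Choose the parameters as in Proposition 3.1. We may also assume that $e^{3\kappa}\bar\rho<\hat\rho$, and that $\alpha/T$ is so small that (3.11) gives $\rho(0)\le\bar\rho$ on $\{|y|\le2\}$. Only $\ell$ will depend on $\varepsilon$.

1. *The fixed point.* In the weak topology of $L^2H^2\times L^2H^2$, the nonempty convex set $\mathcal C$ is compact and metrizable. We show that the map of Proposition 3.1 is continuous. Let $(V_j,W_j)\rightharpoonup(V,W)$ in $\mathcal C$.

The paths $z_j$ are uniformly Lipschitz. By (3.7) and weak convergence, every uniform subsequential limit solves $z'=W(t,z)$ with $z(T)=0$. Hence $z_j\to z$ uniformly, and $U_j\rightharpoonup U$ in $L^2H^1$.

By (3.13), the densities $\rho_j$ and the pressures $P_j$ are precompact in $C([0,T];L^2)$. Every limit of $\rho_j$ belongs to $H^1(\Omega\times(0,T))$ and solves the continuity equation with velocity $U$ and final value $\rho_T$. Such a solution is unique, since by the chain rule the $L^1$ norm of the difference of two solutions is constant. Thus $(\rho_j,P_j)\to(\rho,P)$ in $C([0,T];L^2)$.

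By (3.14) and the Aubin–Lions lemma, $(u_j,\theta_j,\nabla\theta_j)$ is precompact for uniform convergence. Equations (2.5) are linear in the remaining derivatives, which converge weakly along subsequences. Every limit is therefore the solution of Lemma 2.5 for $\rho$.

It follows that $e_j\to e$ uniformly and $\nabla v_j\to\nabla v$ in $L^\infty L^4$. Hence $(V_j^\sharp,W_j^\sharp)$ converges to $(V^\sharp,W^\sharp)$ in distributions, and so weakly in $\mathcal C$.

The Schauder–Tychonoff theorem gives a fixed point. There $u=U$, so $(\rho,u,d)$ solves (1.1)–(1.3) and (1.7), with $u(0)=0$ and $d(0)=e_3$. We set $\rho_0=\rho(0)$.

2. *Regularity and blow-up.* Let $T'<T$. On $[0,T']$, Lemma 3.4 bounds $\rho$ and $P$ in $W^{1,q}\subset L^\infty$. By (3.14), the data in (2.2) then satisfy
$$f\in L^\infty L^2\cap L^2L^q,\qquad H\in L^\infty H^1\cap L^2W^{1,4}.$$
Lemma 2.1(ii), followed by regularity for the Neumann problem in (1.3), gives on $[0,T']$
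$$u\in L^\infty H^2\cap L^2W^{2,q},\qquad d\in L^\infty H^3,\qquad\nabla u,\ d_t,\ h\in L^2L^\infty.\tag{4.1}$$
Linear transport with $u\in L^2W^{2,q}$ gives $\rho\in C([0,T'];W^{1,q})$. So the solution is strong.

By Lemma 3.2, $\rho_0$ vanishes exactly at $z(0)$, and $\rho_0<\hat\rho$ for small $\ell$. Since $E_0\le C\|\rho_0-\bar\rho\|_{L^2}^2$, (1.8) follows from (3.13) for small $\ell$. The bound on $|u|+|\nabla d|$ follows from (3.14).

Lemma 3.2 gives $\|P(t)\|_{L^\infty}\le C/\tau$. On the sphere $|y|=\tau^{1/\alpha}$ we have $L=\log2$ and $\Theta=1/(2\tau)$, so (3.11) gives $P\ge\alpha/(C\tau)$ there. This proves (1.9). The final profile is (3.4).

3. *Stability and uniqueness.* We use a relative energy estimate, in the spirit of [10]. Fix $T'<T$ and $\Lambda>0$. Let $(\tilde\rho,\tilde u,\tilde d)$ be a strong solution on $[0,T']$ with data $(\tilde\rho_0,0,e_3)$ and $\tilde\rho\le\Lambda$. Write $[f]=\tilde f-f$ and
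$$\mathcal E=\int\big(\tilde\rho|[u]|^2+|\nabla[d]|^2+|[d]|^2+[\rho]^2\big)\,dx.$$
In this step, constants may depend on $T'$, $\Lambda$ and $(\rho,u,d)$, but not otherwise on the second solution.

We have
$$[d]_t=[h]+\mathbb G(\tilde d)\nabla[u]+[\mathbb G]\nabla u-[u]\cdot\nabla\tilde d-u\cdot\nabla[d].\tag{4.2}$$
The unit length constraint gives $\tilde d\cdot[d]_t=-[d]\cdot d_t$. Hence
$$-\Delta[d]\cdot[d]_t=-[h]\cdot[d]_t-\big[|\nabla d|^2\big]\,[d]\cdot d_t+|\nabla d|^2[d]\cdot[d]_t.$$
Integrate this identity, and add the difference of the momentum equations tested with $[u]$. The terms $[h]\cdot\mathbb G(\tilde d)\nabla[u]$ and $[h]\cdot([u]\cdot\nabla\tilde d)$ cancel. We obtain
$$\begin{aligned}&\frac12\frac d{dt}\int\big(\tilde\rho|[u]|^2+|\nabla[d]|^2+|[d]|^2\big)+\int\big(\mathbb S(\tilde d)\nabla[u]:\nabla[u]+|[h]|^2\big)+\int_{\partial\Omega}\Gamma[u]\cdot[u]\\&=\int\Big\{[P]\operatorname{div}[u]-\big([\rho]\dot u+\tilde\rho[u]\cdot\nabla u\big)\cdot[u]+\big([\mathbb G]^*h-[\mathbb S]\nabla u\big):\nabla[u]\\&\qquad\quad-h\cdot([u]\cdot\nabla[d])+[h]\cdot\big(u\cdot\nabla[d]-[\mathbb G]\nabla u\big)\\&\qquad\quad-\big[|\nabla d|^2\big][d]\cdot d_t+(1+|\nabla d|^2)[d]\cdot[d]_t\Big\}.\end{aligned}$$
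Here $|[P]|\le C|[\rho]|$ and $|[\mathbb S]|+|[\mathbb G]|\le C|[d]|$. Since $|[d]|\le2$ and $\nabla d$ is bounded,
$$\big|\big[|\nabla d|^2\big]\big|\,|[d]|\le C\big(|\nabla[d]|^2+|[d]|^2\big),\qquad|[d]|\,|\nabla\tilde d|\le C\big(|[d]|+|\nabla[d]|\big).$$
The second inequality and (4.2) control the last term in the integral. The continuity equations give
$$\frac d{dt}\int[\rho]^2=-\int[\rho]^2\operatorname{div}\tilde u-2\int[\rho]\operatorname{div}(\rho[u])\le C\|\nabla u\|_{L^\infty}\mathcal E+C\mathcal E^{1/2}\|[u]\|_{H^1}.$$

For small $\ell$ we have $\|\rho-\bar\rho\|_{L^2}\le\eta_0/2$. As long as $\mathcal E\le\eta_0^2/4$, Lemma 2.1(i) applies to $\tilde\rho$, and Young's inequality yields
$$\mathcal E'\le C\big(1+\|(\nabla u,h,d_t)\|_{L^\infty}^2+\|\dot u\|_{L^3}^2\big)\mathcal E.$$
The coefficient is integrable by (3.14) and (4.1). By Gronwall's inequality and continuity,
$$\sup_{[0,T']}\mathcal E\le C\|\tilde\rho_0-\rho_0\|_{L^2}^2\tag{4.3}$$
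whenever the right side is sufficiently small.

Every strong solution has bounded density. Taking $\tilde\rho_0=\rho_0$, and recalling that $\rho>0$ a.e., we obtain uniqueness. ∎

*Proof of Theorem 1.2.* Take the solution of Theorem 1.1. Choose $T'<T$ with $\|\rho(T')\|_{L^\infty}>\Lambda$, so that
$$b:=\|(\rho(T')-\Lambda)_+\|_{L^2}>0.$$
We can approximate $\rho_0$ in $L^2$ by smooth functions $\tilde\rho_0$ which are constant near $\partial\Omega$, have mean $\bar\rho$, and satisfy $0<\tilde\rho_0<\hat\rho$. If the approximation is close enough, the data $(\tilde\rho_0,0,e_3)$ have energy below $\varepsilon$, and (4.3) applies with right side below $b^2$.

A strong solution on $[0,T]$ with these data and $\tilde\rho\le\Lambda$ would satisfy
$$b^2\le\|\tilde\rho(T')-\rho(T')\|_{L^2}^2<b^2,$$
which is impossible. ∎
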